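\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[The density of free multiplicative Brownian motion]{A short proof of the density formula for free multiplicative Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zhong's formula for the density of the free multiplicative convolution of an arbitrary probability measure with the free analogue of the normal distribution. The unit circle and the positive half line are treated by the same argument. One differential inequality shows both that the image of the subordination function is bounded by a graph and that this function is continuous up to the boundary. No subordination theorem, global inversion theorem or boundary theorem for conformal maps is needed. The monotonicity of the number of components of the support follows from the maximum principle.
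\end{abstract}

\maketitle

\section{Introduction}

Let $\boxtimes$ stand for free multiplicative convolution, on the unit circle $\T$ or on the half line $\R^+=[0,+\infty)$. The part of the normal distribution is played by the measures $\lambda_t$ on $\T$ and $\sigma_t$ on $\R^+$, $t>0$, introduced in \cite{BV1992} and determined by
\[
 \Sigma_{\lambda_t}(z)=\exp\Big(\frac t2\,\frac{1+z}{1-z}\Big),\qquad
 \Sigma_{\sigma_t}(z)=\exp\Big(-\frac t2\,\frac{1+z}{1-z}\Big).
\]
For probability measures $\mu$ on $\T$ and $\nu\neq\delta_0$ on $\R^+$ we write $\mu_t=\mu\boxtimes\lambda_t$ and $\nu_t=\nu\boxtimes\sigma_t$. These are the laws at time $t$ of free multiplicative Brownian motions started from $\mu$ and $\nu$.

Biane found the densities of $\lambda_t$ and $\sigma_t$ in \cite{BianeJFA}, and solved the additive problem for an arbitrary initial law in \cite{Biane1997}. Zhong \cite{Zhong} then described $\mu_t$ and $\nu_t$. He showed that the image of the subordination function is bounded by a graph in polar coordinates, expressed the density through the height of this graph, and proved that the density is analytic where it is positive and that the number of components of the support cannot increase with $t$. For later uses of these results see \cite{HallHo,HUW}.

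The proof in \cite{Zhong} starts from the subordination theorem \cite{Biane1998}, the infinite divisibility of the measure attached to the subordination function \cite{Zhong1}, and the global inversion theory of Belinschi and Bercovici \cite{BB2005}, which supplies the behavior at the boundary. The circle and the half line are then handled separately. The related work on convolution semigroups and infinitely divisible laws in \cite{HZ,BWZ} also builds on global inversion. Anshelevich and Arizmendi \cite{AA} shortened many proofs on the circle by the substitution $\zeta=e^{iw}$. Their method imports the corresponding additive theorems and does not cover the half line.

In this article we prove the results of Zhong listed above, for all initial laws, in Theorems \ref{thm:circle} and \ref{thm:line} and their corollaries. From free probability we use only the definition of $\boxtimes$ and the product rule for $\Sigma$-transforms. In logarithmic coordinates, the subordination function $\omega$ is the inverse of a map $F(w)=w-t\,m(w)$, where $m$ is a transform of the initial law. In both cases $m$ satisfies
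\[
 (b+b^3/6)\,\Re m'(a+ib)\le \Im m(a+ib).
\]
The linear term on the left makes the boundary of the image of $\omega$ a graph. The cubic term gives $|\omega'(x+iy)|\le 3y^{-2/3}$ for $y\le1$. This bound is integrable in $y$, so $\omega$ is continuous up to the real axis, and the density can be read off.

Several ingredients are borrowed. The description by a graph and the Cauchy--Schwarz estimate in Proposition \ref{prop:graph} go back to \cite{Biane1997}; a multiplicative form of the estimate is in \cite{BWZ}. The identity \eqref{eq:localT} and the resulting expression for the subordination function are in \cite{Zhong1}. Logarithmic coordinates appear in \cite{BB2005,HZ,AA}. Deducing boundary continuity from the growth of a derivative is the classical argument of Hardy and Littlewood \cite[Theorem 5.1]{Duren}, and derivative bounds leading to the exponent $1/3$ occur in \cite{Biane1997,AEK,BWZ}. What we add is the use of the single inequality above in place of the inversion theory, for both convolutions at once, and the maximum principle argument of Lemma \ref{lem:max}.

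Section 2 fixes notation and introduces the common coordinates. Section 3 contains the proof. Sections 4 and 5 translate its conclusions to $\T$ and to $\R^+$.

\section{Preliminaries}

For a probability measure $\mu$ on $\T$ or on $\R^+$, put
\[
 \psi_\mu(\zeta)=\int\frac{\xi\zeta}{1-\xi\zeta}\,d\mu(\xi),\qquad
 \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad
 \Sigma_\mu(u)=\frac{\eta_\mu^{-1}(u)}{u}.
\]
Here $\zeta$ lies in the unit disc $\D$ or in $\C\setminus\R^+$, respectively. Note that $(1+\eta_\mu)/(1-\eta_\mu)=1+2\psi_\mu$.

\subsection{Free multiplicative convolution on \texorpdfstring{$\T$}{T}}
If $\mu$ has nonzero first moment, then $\Sigma_\mu$ is defined near $0$, and $\Sigma_{\mu_t}=\Sigma_\mu\Sigma_{\lambda_t}$ there \cite{DVV1987}. In other words, $\eta_{\mu_t}^{-1}(u)=\eta_\mu^{-1}(u)\Sigma_{\lambda_t}(u)$. Taking $u=\eta_\mu(\zeta)$ gives, for $\zeta$ near $0$,
\begin{equation}\label{eq:localT}
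 \psi_{\mu_t}(\Phi_{t,\mu}(\zeta))=\psi_\mu(\zeta),\qquad\text{where }\ 
 \Phi_{t,\mu}(\zeta)=\zeta\, e^{t(\psi_\mu(\zeta)+1/2)}.
\end{equation}
By the definition of freeness, each moment of $\mu_t$ is a polynomial in the moments of $\mu$. The same is therefore true of each Taylor coefficient of either side of \eqref{eq:localT}. If $\mu$ has first moment zero, we apply \eqref{eq:localT} to $(1-\varepsilon)\mu+\varepsilon\delta_1$ and let $\varepsilon\downarrow0$. Thus \eqref{eq:localT} holds for every $\mu$.

\subsection{Free multiplicative convolution on \texorpdfstring{$\R^+$}{R+}}
For $\nu\ne\delta_0$, the function $\eta_\nu$ is increasing on $(-\infty,0)$ and $\eta_\nu(0-)=0$. We have $\nu_t\ne\delta_0$, and $\Sigma_{\nu_t}=\Sigma_\nu\Sigma_{\sigma_t}$ on some interval $(-\varepsilon,0)$ \cite[Section 6]{BV1993}. The same substitution gives
\begin{equation}\label{eq:localR}
 \psi_{\nu_t}(H_{t,\nu}(\zeta))=\psi_\nu(\zeta),\qquad\text{where }\ 
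 H_{t,\nu}(\zeta)=\zeta\, e^{-t(\psi_\nu(\zeta)+1/2)},
\end{equation}
for small negative $\zeta$. Since $H_{t,\nu}$ maps $(-\infty,0)$ into itself, the identity continues analytically to a neighborhood of $(-\infty,0)$.

\subsection{Logarithmic coordinates}
Here and in Section 3 we treat the two cases together, and write $\mu,\mu_t$ also for $\nu,\nu_t$. Set
\[
\begin{array}{llll}
 c=i,\quad & L=+\infty,\quad & s(b)=\sinh b\quad & \text{on the circle},\\
 c=1, & L=\pi, & s(b)=\sin b & \text{on the half line}.
\end{array}
\]
We always write $w=a+ib$ and $\zeta=e^{cw}$. On $S=\{0<\Im w<L\}$ define
\begin{align*}
 m(w)&=c\big(\psi_\mu(e^{cw})+\tfrac12\big), & F(w)&=w-t\,m(w),\\
 m_t(z)&=c\big(\psi_{\mu_t}(e^{cz})+\tfrac12\big), & \omega(z)&=z+t\,m_t(z).
\end{align*}
Then $e^{cF(w)}$ is $\Phi_{t,\mu}(\zeta)$ on the circle and $H_{t,\nu}(\zeta)$ on the half line. On the half line, $m$ is analytic across the line $\Im w=\pi$ and is real on it. Taking imaginary parts under the integral sign, we find
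\begin{equation}\label{eq:J}
 \Im m(w)=s(b)J(w),\qquad\text{where }\ J(w)=\int\frac{|\xi\zeta|}{|1-\xi\zeta|^2}\,d\mu(\xi).
\end{equation}
In particular $\Im m>0$ on $S$, and likewise $\Im m_t>0$. We use the integral $J$ also for $b=0$, where it may be infinite. Its integrand equals
\[
 \frac1{2\cosh b-2\cos(a+\phi)}\quad(\xi=e^{i\phi}),\qquad
 \frac1{2\cosh(a+\phi)-2\cos b}\quad(\xi=e^{\phi})
\]
in the two cases, and vanishes at $\xi=0$. So $J(a+ib)$ decreases in $b$, and it tends to $J(a)$ as $b\downarrow0$ by monotone convergence.

Finally, let
\[
 \Omega=\{w\in S:\Im F(w)>0\}.
\]
Since $\Im F(w)<\Im w$, we have $F(\Omega)\subset S$. The set $\Omega$ contains every $w$ with $b$ large (circle), or every $w\in S$ close to $i\pi$ (half line). Hence \eqref{eq:localT} and \eqref{eq:localR} give
\begin{equation}\label{eq:local}
 m_t\circ F=m\quad\text{on a nonempty open subset of }\Omega.
\end{equation}

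\section{The subordination function}

We begin with the inequality on which the proof rests.

\begin{lemma}\label{lem:key}
For $w=a+ib\in S$ we have $(b+b^3/6)\,\Re m'(w)\le\Im m(w)$.
\end{lemma}

\begin{proof}
On the circle, $m'(w)=-\int\xi\zeta(1-\xi\zeta)^{-2}d\mu(\xi)$, so $\Re m'\le J$, and $b+b^3/6\le\sinh b$. On the half line, $\Re m'=\partial_b(J\sin b)\le J\cos b$ because $J$ decreases in $b$, and $(b+b^3/6)\cos b\le\sin b$ on $(0,\pi)$ because $\tan b\ge b+b^3/3$ on $(0,\pi/2)$. In both cases the claim follows from \eqref{eq:J}.
\end{proof}

Define
\[
 \beta_t(a)=\inf\{0<b<L:\ t\,\Im m(a+ib)<b\},\qquad W_t=\{a\in\R:\ tJ(a)>1\},
\]
and let $\Omega^*=\{a+ib:\ \beta_t(a)\le b<L\}$.

\begin{prop}\label{prop:graph}
\begin{enumerate}[$(1)$]
\item The function $\beta_t:\R\to[0,L)$ is continuous, and it is positive exactly on $W_t$. On $S$, the function $\Im F(a+ib)$ has the sign of $b-\beta_t(a)$. In particular $\Omega=\{a+ib:\beta_t(a)<b<L\}$.
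\item The integral defining $m$ converges on $\Omega^*$ and is continuous there.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:key}, $\partial_b(\Im m/b)=(b\,\Re m'-\Im m)/b^2<0$. So $\Im m(a+ib)/b$ decreases strictly, from $J(a)$ at $b=0$ to $0$ at $b=L$. As $\Im F=b\,(1-t\,\Im m/b)$, this proves everything except continuity. For $0<b<L$, the sets $\{\beta_t<b\}$ and $\{\beta_t>b\}$ are the sets of $a$ at which $\Im F(a+ib)$ is positive and negative. They are open, so $\beta_t$ is continuous.

(2) By (1) and \eqref{eq:J}, on $\Omega^*$ we have $tJ\le b/s(b)$, where the quotient is read as $1$ at $b=0$. Thus $J$ is locally bounded on $\Omega^*$. For $w_1,w_2\in\Omega^*$, the Cauchy--Schwarz inequality gives
\[
 \int\Big|\frac{\xi\zeta_1}{1-\xi\zeta_1}-\frac{\xi\zeta_2}{1-\xi\zeta_2}\Big|\,d\mu(\xi)
 \le\frac{|\zeta_1-\zeta_2|}{\sqrt{|\zeta_1\zeta_2|}}\,\sqrt{J(w_1)J(w_2)},
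\]
and both assertions follow.
\end{proof}

\begin{thm}\label{thm:main}
\begin{enumerate}[$(1)$]
\item The function $\omega$ maps $S$ conformally onto $\Omega$, and $m_t=m\circ\omega$.
\item It extends to a homeomorphism of $S\cup\R$ onto $\Omega^*$ with inverse $F$, and is analytic at each real $x$ with $\Im\omega(x)>0$.
\item The map $\Psi(a)=F(a+i\beta_t(a))$ is an increasing homeomorphism of $\R$. The function $m_t$ extends continuously to $S\cup\R$, and
\begin{equation}\label{eq:boundary}
 \Im m_t(\Psi(a))=\beta_t(a)/t,\qquad a\in\R.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
(1) The set $\Omega$ is connected by Proposition \ref{prop:graph}. So \eqref{eq:local} holds on all of $\Omega$, which says that $\omega(F(w))=w$ there. In particular $F(\Omega)$ is open. It is also closed in $S$. Indeed, if $w_n\in\Omega$ and $F(w_n)\to z\in S$, then $w_n=\omega(F(w_n))$ tends to $w=\omega(z)$, and $\Im w>0$. On the half line we cannot have $\Im w=\pi$, since that would force $\Im z=\pi$. Hence $w\in S$ and $F(w)=z$, so $w\in\Omega$. Therefore $F(\Omega)=S$, and (1) follows.

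(2) Let $w\in S$ and $y=\Im F(w)$, so that $t\,\Im m(w)=b-y$. Lemma \ref{lem:key} gives
\begin{equation}\label{eq:Fprime}
 \Re F'(w)\ge1-\frac{b-y}{b+b^3/6}=\frac{b^3+6y}{b^3+6b}.
\end{equation}
Suppose that $0<y\le1$. The inequality of arithmetic and geometric means gives $3by^{2/3}\le b^3+2y$, whence $y^{2/3}(b^3+6b)\le 3b^3+4y\le 3(b^3+6y)$. Since $\omega'=1/(F'\circ\omega)$, we obtain
\begin{equation}\label{eq:omegaprime}
 |\omega'(x+iy)|\le 3y^{-2/3},\qquad x\in\R,\quad 0<y\le1.
\end{equation}
The right side is integrable at $0$. So $\omega(x+iy)$ converges uniformly in $x$ as $y\downarrow0$, and $\omega$ extends continuously to $S\cup\R$. Its values lie in the closure of $\Omega$ and, as in (1), avoid the line $\Im w=\pi$ in the half line case. Thus they lie in $\Omega^*$, where $F$ is continuous. The identities $F\circ\omega=\mathrm{id}$ and $\omega\circ F=\mathrm{id}$ now pass to $S\cup\R$ and $\Omega^*$ by continuity. If $x\in\R$ and $\Im\omega(x)>0$, then $F'(\omega(x))\ne0$ by \eqref{eq:Fprime}, and the local inverse of $F$ continues $\omega$ across $x$.

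(3) By (1) and (2), $F$ maps the graph $\Omega^*\setminus\Omega$ homeomorphically onto $\R$. So $\Psi$ is a homeomorphism, and $\omega(\Psi(a))=a+i\beta_t(a)$. This gives \eqref{eq:boundary}, because $m_t(z)=(\omega(z)-z)/t$. By \eqref{eq:Fprime}, $\Re\omega'>0$ on $S$. Hence $\Psi^{-1}(x)=\lim_{y\downarrow0}\Re\omega(x+iy)$ is increasing.
\end{proof}

\begin{rmk}\label{rmk:holder}
Let $x,x'\in\R$ and $h=|x-x'|\le1$. Integrating \eqref{eq:omegaprime} along the path $x\to x+ih\to x'+ih\to x'$ gives $|\omega(x)-\omega(x')|\le21\,h^{1/3}$, whatever the initial law and the time.
\end{rmk}

It remains to compare the sets $W_t$, which clearly grow with $t$.

\begin{lemma}\label{lem:max}
If $0<\tau<t$, then every component of $W_t$ meets $W_\tau$.
\end{lemma}

\begin{proof}
Suppose that a component $C$ misses $W_\tau$, and let
\[
 D=\{a+ib:\ a\in C,\ 0<b<\beta_t(a)\}.
\]
The harmonic function $u=t\,\Im m-b=-\Im F$ is positive on $D$. Since $\beta_\tau=0$ on $C$, we also have $\tau\,\Im m<b$, and so $u<tb/\tau$, on $D$. Each boundary point of $D$ is real or lies on the graph of $\beta_t$, so $u$ tends to $0$ at every point of $\partial D$. Moreover $u$ is bounded, because $\beta_t$ is periodic or less than $\pi$. The maximum principle gives $u\le\varepsilon\log|w+i|$ on $D$ for every $\varepsilon>0$. This contradicts $u>0$.
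\end{proof}

Let $X=\R/2\pi\mathbb{Z}$ on the circle and $X=(-\infty,+\infty]$ on the half line. Denote by $A_t$ the closure in $X$ of (the image of) $W_t$.

\begin{cor}\label{cor:components}
If $0<\tau<t$, then $A_\tau\subset A_t$ and every component of $A_t$ meets $A_\tau$. Hence $A_t$ has at most as many components as $A_\tau$.
\end{cor}

\begin{proof}
Let $p\in A_t\setminus A_\tau$, and let $N$ be a closed interval in $X$ which is a neighborhood of $p$ and misses $W_\tau$. By Lemma \ref{lem:max}, a component of $W_t$ that meets $N$ also leaves $N$, so it contains an end point of $N$. There are thus at most two such components, and $p$ lies in the closure of one of them. That closure is a connected subset of $A_t$ joining $p$ to $A_\tau$.
\end{proof}

\section{The unit circle case}

Let $\mu$ be any probability measure on $\T$, and let $t>0$. In the notation of \cite{Zhong}, put $\Omega_{t,\mu}=\{\zeta\in\D:|\Phi_{t,\mu}(\zeta)|<1\}$ and
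\begin{align*}
 v_t(\theta)&=\sup\Big\{0<r<1:\ \frac{1-r^2}{-2\ln r}\int_\T\frac{d\mu(\xi)}{|1-re^{i\theta}\xi|^2}<\frac1t\Big\},\\
 U_{t,\mu}&=\Big\{\theta:\ \int_\T\frac{d\mu(\xi)}{|1-e^{i\theta}\xi|^2}>\frac1t\Big\}.
\end{align*}
Let $\eta_t(\zeta)=\zeta\,e^{-t(\psi_{\mu_t}(\zeta)+1/2)}$. Part (1) below shows that $\eta_t$ is the inverse of $\Phi_{t,\mu}$, so it is the subordination function used in \cite{Zhong}.

\begin{thm}\label{thm:circle}
\begin{enumerate}[$(1)$]
\item The function $v_t$ is continuous, $v_t<1$ exactly on $U_{t,\mu}$, and
\[
 \Omega_{t,\mu}=\{re^{i\theta}:0\le r<v_t(\theta)\},\qquad
 \partial\Omega_{t,\mu}=\{v_t(\theta)e^{i\theta}:\theta\in\R\}.
\]
The function $\eta_t$ maps $\D$ conformally onto $\Omega_{t,\mu}$, satisfies $\eta_{\mu_t}=\eta_\mu\circ\eta_t$, and extends to a homeomorphism of the closures with inverse $\Phi_{t,\mu}$.
\item The map $\Psi_{t,\mu}(e^{i\theta})=\Phi_{t,\mu}(v_t(\theta)e^{i\theta})$ is a homeomorphism of $\T$.
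\item The measure $\mu_t$ is absolutely continuous with respect to arc length. Its density $p_t$ is continuous, is analytic where it is positive, and is given by
\[
 p_t\big(\overline{\Psi_{t,\mu}(e^{i\theta})}\big)=-\frac{\ln v_t(\theta)}{\pi t}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:J} with $r=e^{-b}$, we have $v_t=e^{-\beta_t}$ and $U_{t,\mu}=W_t$. Also $\Phi_{t,\mu}(e^{iw})=e^{iF(w)}$ and $\eta_t(e^{iz})=e^{i\omega(z)}$. The maps $F$ and $\omega$ commute with translation by $2\pi$, while $\Phi_{t,\mu}$ and $\eta_t$ fix $0$. So (1) and (2) restate Proposition \ref{prop:graph} and Theorem \ref{thm:main}, with $\Psi_{t,\mu}(e^{i\theta})=e^{i\Psi(\theta)}$.

The function $\pi^{-1}\Im m_t(x+iy)$ is the Poisson integral of $d\mu_t(e^{-ix})$ at radius $e^{-y}$. As $y\downarrow0$ it converges weakly to that measure, and it converges uniformly to $\pi^{-1}\Im m_t(x)=\Im\omega(x)/(\pi t)$. This function is therefore the density $p_t(e^{-ix})$. Now (3) follows from Theorem \ref{thm:main}(2) and \eqref{eq:boundary}.
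\end{proof}

\begin{cor}
The support of $\mu_t$ is the closure of $\{\overline{\Psi_{t,\mu}(e^{i\theta})}:\theta\in U_{t,\mu}\}$. The number of its components is non-increasing in $t$.
\end{cor}

\begin{proof}
The first statement is immediate from Theorem \ref{thm:circle}. It shows that the support is homeomorphic to $A_t$, so Corollary \ref{cor:components} applies.
\end{proof}

\begin{example}
For $\mu=\delta_1$ we have $J(a)=1/(2-2\cos a)$, and $F(a)=a+\frac t2\cot\frac a2$ for real $a\notin W_t$. If $t\le4$, then $W_t=(-a_0,a_0)$ modulo $2\pi$, where $a_0=\arccos(1-t/2)$, and $\Psi(\pm a_0)=\pm(a_0+\sin a_0)$. So the support of $\lambda_t$ is $\{e^{ix}:|x|\le a_0+\sin a_0\}$, as found in \cite{BianeJFA}. If $t>4$, the density is positive everywhere.
\end{example}

\section{The positive half line case}

Let $\nu\ne\delta_0$ be any probability measure on $\R^+$, and let $t>0$. Again following \cite{Zhong}, put
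\begin{align*}
 u_t(r)&=\inf\Big\{0<\theta<\pi:\ \frac{\sin\theta}{\theta}\int_{\R^+}\frac{r\xi\,d\nu(\xi)}{1+r^2\xi^2-2r\xi\cos\theta}\le\frac1t\Big\},\\
 V_{t,\nu}&=\Big\{r>0:\ \int_{\R^+}\frac{r\xi\,d\nu(\xi)}{(1-r\xi)^2}>\frac1t\Big\}.
\end{align*}
Let $\omega_t(\zeta)=\zeta\,e^{t(\psi_{\nu_t}(\zeta)+1/2)}$, and let $\Gamma_{t,\nu}$ be the image of the upper half plane $\C^+$ under $\omega_t$.

\begin{thm}\label{thm:line}
\begin{enumerate}[$(1)$]
\item The function $u_t:(0,+\infty)\to[0,\pi)$ is continuous, $u_t>0$ exactly on $V_{t,\nu}$, and
\[
 \Gamma_{t,\nu}=\{re^{i\theta}:\ r>0,\ u_t(r)<\theta<\pi\}.
\]
The function $\omega_t$ satisfies $\eta_{\nu_t}=\eta_\nu\circ\omega_t$. It is conformal on $\C^+$, and extends to a homeomorphism of $\C^+\cup(0,+\infty)$ onto $\{re^{i\theta}:r>0,\ u_t(r)\le\theta<\pi\}$ with inverse $H_{t,\nu}$.
\item The map $\Lambda_{t,\nu}(r)=H_{t,\nu}(re^{iu_t(r)})$ is an increasing homeomorphism of $(0,+\infty)$.
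\item The measure $\nu_t$ is absolutely continuous on $(0,+\infty)$. Its density $q_t$ is continuous, is analytic where it is positive, and is given by
\[
 q_t\Big(\frac1{\Lambda_{t,\nu}(r)}\Big)=\Lambda_{t,\nu}(r)\,\frac{u_t(r)}{\pi t}.
\]
\item We have $\nu_t(\{0\})=\nu(\{0\})$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:J} and the strict monotonicity of $\Im m/b$, we have $u_t(e^a)=\beta_t(a)$ and $V_{t,\nu}=\exp W_t$. Also $H_{t,\nu}(e^w)=e^{F(w)}$ and $\omega_t(e^z)=e^{\omega(z)}$. So (1) and (2) restate Proposition \ref{prop:graph} and Theorem \ref{thm:main}, with $\Lambda_{t,\nu}(e^a)=e^{\Psi(a)}$.

The Cauchy transform $G(\zeta)=\int(\zeta-\xi)^{-1}d\nu_t(\xi)$ satisfies $G(e^{-z})=e^z(m_t(z)+\frac12)$ for $z\in S$. It therefore extends continuously from the lower half plane to $(0,+\infty)$. By Stieltjes inversion, $\nu_t$ is absolutely continuous there, with density
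\[
 q_t(e^{-x})=\frac{e^x}{\pi}\,\Im m_t(x)=\frac{e^x}{\pi t}\,\Im\omega(x).
\]
Now (3) follows from Theorem \ref{thm:main}(2) and \eqref{eq:boundary}.

For (4), let $\zeta\to-\infty$ in \eqref{eq:localR}. Since $-1<\psi_\nu<0$ on the negative axis, $H_{t,\nu}(\zeta)\to-\infty$ as well. By dominated convergence, the two sides tend to $\nu_t(\{0\})-1$ and $\nu(\{0\})-1$.
\end{proof}

\begin{rmk}
In \cite{Zhong}, $\nu_t$ is stated to have no atom at $0$ for every $\nu\ne\delta_0$. By (4), this requires $\nu(\{0\})=0$. Under that hypothesis $\nu_t$ is absolutely continuous on all of $\R^+$.
\end{rmk}

\begin{cor}
The support of $\nu_t$ is the closure of $\{1/\Lambda_{t,\nu}(r):r\in V_{t,\nu}\}$, together with the point $0$ if $\nu(\{0\})>0$. The number of its components is non-increasing in $t$.
\end{cor}

\begin{proof}
The first statement is immediate from Theorem \ref{thm:line}. Under the homeomorphism $a\mapsto e^{-\Psi(a)}$ of $(-\infty,+\infty]$ onto $\R^+$, the support corresponds to $A_t$, or to $A_t\cup\{+\infty\}$ if $\nu(\{0\})>0$. Adding the same point to $A_\tau$ and to $A_t$ does not affect the conclusion of Corollary \ref{cor:components}.
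\end{proof}

\begin{example}
For $\nu=\delta_1$ we have $J(a)=1/(2\cosh a-2)$, and $F(a)=a+\frac t2\coth\frac a2$ for real $a\notin W_t$. So $W_t=(-a_0,a_0)$, where $\cosh a_0=1+t/2$, and $\Psi(\pm a_0)=\pm(a_0+\sinh a_0)$. The support of $\sigma_t$ is therefore $\{e^x:|x|\le a_0+\sinh a_0\}$, again as in \cite{BianeJFA}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AEK}
O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger, \emph{Singularities of solutions to quadratic vector equations on the complex upper half-plane}, Comm. Pure Appl. Math. \textbf{70} (2017), 1672--1705.

\bibitem{AA}
M.~Anshelevich and O.~Arizmendi, \emph{The exponential map in non-commutative probability}, arXiv:1601.08180.

\bibitem{BB2005}
S.~T. Belinschi and H.~Bercovici, \emph{Partially defined semigroups relative to multiplicative free convolution}, Int. Math. Res. Not. (2005), no.~2, 65--101.

\bibitem{BV1992}
H.~Bercovici and D.~Voiculescu, \emph{L\'evy--Hin\v cin type theorems for multiplicative and additive free convolution}, Pacific J. Math. \textbf{153} (1992), 217--248.

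\bibitem{BV1993}
H.~Bercovici and D.~Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{BWZ}
H.~Bercovici, J.-C. Wang, and P.~Zhong, \emph{Superconvergence and regularity of densities in free probability}, arXiv:2010.01248.

\bibitem{Biane1997}
P.~Biane, \emph{On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. \textbf{46} (1997), 705--718.

\bibitem{BianeJFA}
P.~Biane, \emph{Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems}, J. Funct. Anal. \textbf{144} (1997), 232--286.

\bibitem{Biane1998}
P.~Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem{Duren}
P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{HallHo}
B.~C. Hall and C.-W. Ho, \emph{The Brown measure of a family of free multiplicative Brownian motions}, arXiv:2104.07859.

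\bibitem{HUW}
T.~Hasebe, Y.~Ueda, and J.-C. Wang, \emph{Log-unimodality for free positive multiplicative Brownian motion}, arXiv:2009.13848.

\bibitem{HZ}
H.-W. Huang and P.~Zhong, \emph{On the support of measures in multiplicative free convolution semigroups}, arXiv:1302.4466.

\bibitem{DVV1987}
D.~Voiculescu, \emph{Multiplication of certain noncommuting random variables}, J. Operator Theory \textbf{18} (1987), 223--235.

\bibitem{Zhong1}
P.~Zhong, \emph{Free Brownian motion and free convolution semigroups: multiplicative case}, Pacific J. Math. \textbf{269} (2014), 219--256.

\bibitem{Zhong}
P.~Zhong, \emph{On the free convolution with a free multiplicative analogue of the normal distribution}, arXiv:1211.3160.

\end{thebibliography}

\end{document}
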